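# A short proof of the classification of superpotentials for cohomogeneity one steady Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. S. Wang classified the exponential superpotentials of the cohomogeneity one steady Ricci soliton equations by a case analysis of polytopes. We give a short, self-contained proof based on a no-cancellation lemma and one descent step. It also shows that two hypotheses of the original theorem are unnecessary: that the isotropy group is connected, and that every coordinate occurs in some weight.

## 1. The theorem

Let $G$ be a compact Lie group and $K$ a closed subgroup. Assume that the isotropy representation is a sum $\mathfrak p_1\oplus\dots\oplus\mathfrak p_r$ of pairwise inequivalent irreducible real summands. Put $d_i=\dim\mathfrak p_i$ and $n=\sum d_i$. Fix a bi-invariant metric $Q$ on $G$. The invariant metric $\bigoplus e^{q_i}Q|_{\mathfrak p_i}$ on $G/K$ has scalar curvature
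$$S(q)=\sum_{w\in\mathcal W}A_we^{w\cdot q},\qquad A_w\neq0,$$
where $\mathcal W\subset\mathbb Z^r$ is a finite set of *weights*. A different invariant background metric only translates $q$.

Put $\mathbf q=(q,u)\in\mathbb R^{r+1}$ and $\mathbf d=(d_1,\dots,d_r,-2)$. Let $J$ be the symmetric bilinear form on $\mathbb R^{r+1}$ with quadratic form
$$(p,\phi)\longmapsto-\sum_i\frac{p_i^2}{d_i}-\phi\sum_ip_i-\frac{n-1}4\phi^2 .$$
In this paper a *superpotential* is a finite sum $f=\sum_{c\in\mathcal C}f_ce^{c\cdot\mathbf q}$, with real $f_c\ne0$ and $0\notin\mathcal C\subset\mathbb R^{r+1}$, such that
$$J(\nabla f,\nabla f)=e^{\mathbf d\cdot\mathbf q}\,(E+S(q)).\tag{1.1}$$
This is the Hamilton–Jacobi equation of the steady soliton system [BDW]. The constant $E$ is nonzero throughout.

Let $e_1,\dots,e_r$ be the standard basis of $\mathbb R^r$, and set
$$\langle x,y\rangle=\sum_i\frac{x_iy_i}{d_i},\qquad |x|^2=\langle x,x\rangle .$$

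**Theorem.** *Every superpotential has $\mathcal C=\{\frac12(\mathbf d+(x,0)):x\in X\}$ for a set $X\subset\mathbb R^r$. After permuting the summands, one of the following holds.*

| | $\mathcal W$ | dimensions | $X$ |
|---|---|---|---|
| (1) | $\emptyset$ | | $\{0\}$, or $\{\pm v\}$ with $\langle v,v\rangle=1$ |
| (2) | $\{-e_1\}$ | $d_1=4$ | $\{0,\,-2e_1\}$ |
| (3) | $\{-e_1,-e_2\}$ | $d_1=d_2=2$ | $\{\pm(e_1-e_2),\,-e_1-e_2\}$ |
| (4) | $\{-e_i,\ e_1-2e_i:2\le i\le m\}$, where $2\le m\le r$ | $d_1=1$; $d_2,\dots,d_m$ even | $\{\pm e_1\}\cup\{e_1-2e_i:2\le i\le m\}$ |
| (5) | as in (4), with $m=3$ | $d_1=1$, $d_2=d_3=2$ | $\{\pm(e_2-e_3),\,-e_2-e_3,\,e_1-2e_2,\,e_1-2e_3\}$ |

Section 6 determines the coefficients in each case, and hence exactly when each case occurs.

### Previous work

Dancer and M. Wang classified superpotentials of the Ricci-flat equations [DW1, DW2, DW3]. Betancourt de la Parra, Dancer and M. Wang [BDW] set up the soliton problem. They found the examples (2)–(4) and the circle example $r=d_1=1$, $X=\{\pm e_1\}$ of (1).

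Q. S. Wang found (5) and proved the classification [W, Theorem 3.17], assuming that $K$ is connected and that no coordinate vanishes on all weights. The second assumption forces $r=1,2,m,3$ in (2)–(5) respectively, so our theorem contains that result. Two remarks on the comparison are needed.

* The condition $E\neq0$ is implicit in [W], where it is used in Lemma 3.2(i). It is necessary: for $E=0$ and $r=1$, every $d_1\ge2$ admits a solution with $X=\{-e_1\}$.
* The list in [W] includes the circle, although it lies outside the second assumption. For $E>0$ the circle also has the one-term solution $X=\{0\}$, which is not listed there.

The proof in [W] is the only earlier one that I know. It splits into four cases according to the positions of the vertices of $\operatorname{conv}\mathcal C$. Each case is then subdivided by the types and adjacencies of the weights, using the edge theorem and several structural results of [DW1].

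### What is new

The proof below never considers edges, adjacency or dimensions of polytopes. Its only external input is the Wang–Ziller formula for $S$. Lemma 2 confines the sum of *every* non-orthogonal pair of exponents. One descent step, Lemma 4, then determines all of $X$, including any points that are not vertices.

The removal of the two hypotheses is also new. By contrast, disconnected isotropy groups do give further superpotentials in the Ricci-flat problem [DW3, §1].

Some ingredients are borrowed. Principle (P) below is the unique sum principle of [DW1, DW2, BDW]. The bilinearity trick in Lemma 2 appears in special cases in the proofs of [DW2, Theorem 1.5 and Proposition 3.3]. Facts (b)–(d) have Ricci-flat analogues in [DW2, §3]. Everything we use is proved here.

## 2. Two facts about weights

Facts of the following kind are standard; compare [DW2, Remark 1.2]. Put $I=\{i:-e_i\in\mathcal W\}$.

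**Lemma 1.**

* **(W1)** *Every weight $w$ is either $-e_i$ with $i\in I$, or $e_l-e_i-e_j$ with $i,j\in I$ and $l\notin\{i,j\}$. Here $i=j$ is allowed. In the first case $A_w>0$, and in the second $A_w<0$.*
* **(W2)** *Suppose $e_l-2e_i\in\mathcal W$ with $l\neq i$. If $d_l=1$, then $d_i$ is even. If $d_i=2$, then $d_l=1$ and $l$ is determined by $i$.*

*Proof.* The formula [WZ, (1.3)] states that
$$S=\frac12\sum_ia_ie^{-q_i}-\frac14\sum_{i,j,l}[ijl]\,e^{q_l-q_i-q_j}.$$
Here $a_i=-\sum_Y\operatorname{tr}\big((\operatorname{ad}Y)^2\big)$ and $[ijl]=\sum Q([Y,Y'],Y'')^2$, where $Y,Y',Y''$ run over $Q$-orthonormal bases of $\mathfrak p_i,\mathfrak p_j,\mathfrak p_l$. The symbol $[ijl]$ is symmetric in its indices.

Since $\operatorname{ad}Y$ is skew, $a_i\ge\sum_{j,l}[ijl]$. So the total coefficient of $e^{-q_i}$ is at least
$$\frac12a_i-\frac12\sum_j[ijj]\ \ge\ \frac12\sum_{j\ne l}[ijl]\ \ge\ 0.$$
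If $e_l-e_i-e_j$ is a weight with $l\notin\{i,j\}$, then $[ijl]>0$. Hence $i\in I$, and likewise $j\in I$. This proves (W1).

In (W2), the bracket induces a nonzero $K$-equivariant map $\Lambda^2\mathfrak p_i\to\mathfrak p_l$. If $d_l=1$, this is a skew form on $\mathfrak p_i$ with $K$-invariant radical. It is therefore nondegenerate, and $d_i$ is even. If $d_i=2$, then $\mathfrak p_l$ is isomorphic to the line $\Lambda^2\mathfrak p_i$. This determines $l$, because the summands are inequivalent. ∎

## 3. No cancellation

Fix a superpotential. Call an unordered pair $\{a,b\}$ of points of $\mathcal C$, with $a=b$ allowed, *active* if $J(a,b)\ne0$. Call it *isolated* if it is active and no other active pair has the same sum.

The left side of (1.1) is $\sum_{a,b}J(a,b)f_af_be^{(a+b)\cdot\mathbf q}$. The exponents on the right form the set $\mathcal D=\{\mathbf d+(w,0):w\in\mathcal W\cup\{0\}\}$. Comparing coefficients gives:

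> **(P)** Every point of $\mathcal D$ is the sum of an active pair. The sum of an isolated pair lies in $\mathcal D$.

**Lemma 2.** *The sum of every active pair lies in $\operatorname{conv}\mathcal D$.*

*Proof.* Let $\Sigma$ be the set of sums of active pairs. By (P), it suffices to show that each vertex $s$ of $\operatorname{conv}\Sigma$ is the sum of only one active pair. Choose a linear functional $\ell$ that is injective on $\mathcal C$ and attains its maximum over $\Sigma$ at $s$.

Suppose $s=a+b=c+c'$ for two different active pairs. The pairs are disjoint, so we can name the points so that $\ell(a)>\ell(c)\ge\ell(c')>\ell(b)$. Then $\ell$ exceeds $\ell(s)$ at each of $a+a$, $a+c$ and $a+c'$. These three pairs are therefore inactive, and
$$J(a,b)=J(a,c)+J(a,c')-J(a,a)=0,$$
a contradiction. ∎

Each vector of $\mathbb R^{r+1}$ is uniquely of the form $[t,x]:=\frac12(t\mathbf d+(x,0))$. The quadratic form of $J$ equals $\frac14\phi^2-\sum_i(p_i+\frac12d_i\phi)^2/d_i$, so
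$$4J([t,x],[t',x'])=tt'-\langle x,x'\rangle.\tag{3.1}$$

**Lemma 3.** *Every point of $\mathcal C$ has $t=1$.*

*Proof.* By Lemma 2, every active pair has $t+t'=2$. In particular, a point $[t,x]\in\mathcal C$ with $t\ne1$ is not active with itself, so $|x|^2=t^2$.

By (P), $\mathbf d=[2,0]$ is the sum of two points $[t,v]$ and $[2-t,-v]$ of $\mathcal C$. If $t\ne1$, then $t^2=|v|^2=(2-t)^2$, which is absurd. So $[1,\pm v]\in\mathcal C$.

Now any $[t,x]\in\mathcal C$ with $t\ne1$ is $J$-orthogonal to both $[1,v]$ and $[1,-v]$. This gives $t=0$, and then $x=0$. But $0\notin\mathcal C$. ∎

Thus $\mathcal C=\{[1,x]:x\in X\}$, and from now on we work in $X$. **A pair $\{x,y\}$ is active exactly when $\langle x,y\rangle\ne1$.** By (P), each point of $\mathcal W\cup\{0\}$ is the midpoint of an active pair, and the midpoint of an isolated pair lies in $\mathcal W\cup\{0\}$. By Lemma 2, the midpoint of any active pair lies in $\operatorname{conv}(\mathcal W\cup\{0\})$.

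Define the *degree* of a vector by $h(x)=-\sum_ix_i$. Every weight has degree $1$. For points of $X$ we obtain:

* **(a)** If $\{x,y\}$ is active, then $x+y=0$ or $0<h(x+y)\le2$.
* **(b)** If $|x|\ne1$, then $x=0$ or $0<h(x)\le1$. This is (a) with $y=x$.
* **(c)** Two distinct points of norm at most $1$ form an active pair, by Cauchy–Schwarz.
* **(d)** At most one point has degree greater than $1$. Two such points would form an active pair by (b) and (c), contradicting (a).

By (P) there is a vector $v$ with $\pm v\in X$. Choose its sign so that $h(v)\ge0$, and put $X'=X\setminus\{\pm v\}$. By (b) applied to $-v$, either $v=0$ or $|v|=1$. Moreover:

* **(e)** $h>0$ on $X'$. Indeed, if $x\in X'$ had $h(x)\le0$, then $\{x,-v\}$ would be active by (b) and (c), contradicting (a).

Two cases can be settled at once.

**The case $\mathcal W=\emptyset$.** Every active pair has sum $0$. Hence all points of $X$ have norm $0$ or $1$, and (c) gives $X=\{\pm v\}$. This is case (1).

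From now on $\mathcal W\ne\emptyset$. Then $X'\neq\emptyset$, since the only active pair within $\{\pm v\}$ has midpoint $0$.

**The case $v=0$.** Let $y\in X'$ have least degree. By (e), the active pair $\{0,y\}$ is isolated. So $y/2$ is a weight and $h(y)=2$. By (d) and (b), $X=\{0,y\}$ and $|y|=1$. Hence $\mathcal W=\{y/2\}$, and (W1) gives $y=-2e_i$ for some $i$. Finally, $|y|=1$ means $d_i=4$. This is case (2).

## 4. The descent

From now on $|v|=1$. Put
$$k(x)=\langle x,v\rangle,\qquad T_\pm=\{x\in X':k(x)=\pm1\}.$$
For $x\in X'$, the pair $\{x,\pm v\}$ is active exactly when $x\notin T_\pm$. Cauchy–Schwarz gives:

* **(f)** If $x\in\mathbb R^r\setminus\{\pm v\}$ and $|k(x)|\ge1$, then $|x|>1$. In particular, $|k(e_i)|<1$ unless $v=\pm e_i$.

Write $x\prec y$ if $(h(x),k(x))$ is lexicographically smaller than $(h(y),k(y))$. The word "minimal" refers to this relation. By (e) and $h(v)\geq 0$, we have $-v\prec x$ for every other $x\in X$.

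**Lemma 4.** *For each $y\in X'\setminus T_-$, at least one of the following holds:*

* **(A)** *$\frac12(y-v)$ is a weight, so that $h(y)=2+h(v)$;*
* **(B)** *$y=v+x+x'$ for an active pair $\{x,x'\}$ with $x,x'\ne-v$ and $x,x'\prec y$.*

*Proof.* The pair $\{y,-v\}$ is active and has nonzero sum. If it is isolated, (A) holds. Otherwise another active pair $\{x,x'\}$ has the same sum, and neither of its points is $-v$. Then $y-x=x'+v\succ0$, and likewise $y-x'\succ0$. ∎

**Lemma 5.** *We have $k\ge-1$ on $X$, and every vertex of $\operatorname{conv}T_-$ is a weight. In particular, $h=1$ on $T_-$.*

*Proof.* Suppose $y\in X$ is minimal with $k(y)<-1$. By (f) and (b), $h(y)\le1$, so (A) fails. In (B), minimality gives $k(y)=1+k(x)+k(x')\ge-1$, a contradiction.

Now let $y$ be a vertex of $\operatorname{conv}T_-$. The pair $\{y,y\}$ is active by (f). If an active pair $\{x,x'\}$ has midpoint $y$, then $k(x)=k(x')=-1$. Neither point is $-v$, because the pair is active. So both lie in $T_-$, and $x=x'=y$. Thus $\{y,y\}$ is isolated, and $y$ is a weight. ∎

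## 5. End of the classification

### The case $h(v)>0$

We first show that $X'=T_-$. Otherwise, apply Lemma 4 to a minimal $y\in X'\setminus T_-$.

* In (A), $h(y)>2$. Then $\{y,v\}$ is active by (b) and (c), contradicting (a).
* In (B), $x,x'\in T_-\cup\{v\}$ by minimality. They are not both in $T_-$, since $k(y)\ne-1$. They are not both $v$, since $\{v,v\}$ is inactive. So $y\in2v+T_-$, which gives $k(y)=1$ and $h(y)>1$. This contradicts (f) and (b).

The active pairs are therefore $\{v,-v\}$, the pairs $\{v,x\}$ with $x\in T_-$, and some pairs inside $T_-$. Their midpoints have $k=0$, $0$ and $-1$ respectively. In particular, each such $\{v,x\}$ is isolated. By (P),
$$k(\mathcal W)\subset\{0,-1\},\qquad T_-=\{2w-v:\ w\in\mathcal W,\ k(w)=0\}.\tag{5.1}$$

For $i\in I$ this gives $k(e_i)\in\{0,1\}$. The value $1$ would force $v=e_i$ by (f), contrary to $h(v)>0$. So $k(e_i)=0$ for all $i\in I$.

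By Lemma 5, some weight has $k=-1$. By (W1), it follows that $k(e_l)=-1$ for some $l\notin I$, say $l=1$. Then (f) gives $v=-e_1$ and $d_1=1$.

Now (5.1) reads $T_-=\{e_1+2w:w\in\mathcal W,\ w_1=0\}$. Since $T_-\subset\operatorname{conv}\mathcal W$, its points satisfy $\sum_i|x_i|\le3$. So every weight with $w_1=0$ is of the form $-e_i$, and
$$T_-=\{e_1-2e_i:i\in I\}.$$
These points are weights by Lemma 5. Any two distinct ones have inner product $1$, so there are no other weights with $k=-1$. Finally, $d_i$ is even for $i\in I$ by (W2). This is case (4).

### The case $h(v)=0$

Section 4 now applies to $-v$ as well as to $v$. Hence $|k|\le1$ on $X$, the vertices of $\operatorname{conv}T_+$ and $\operatorname{conv}T_-$ are weights, and $h=1$ on $T:=T_+\cup T_-$.

*Step 1: $X'\setminus T$ has at most one point.* Suppose it is nonempty, and let $z$ be a minimal point. Then $|k(z)|<1$. Alternative (B) would make $k(z)=1+k(x)+k(x')$ an odd integer, so (A) holds and $h(z)=2$. By minimality and (d), $X'=T\cup\{z\}$. Applying (A) for both $v$ and $-v$, we see that
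$$w_\pm=\tfrac12(z\pm v)$$
are weights. By (b), $|z|=1=|v|$, so $\langle w_+,w_-\rangle=0$.

*Step 2: finding $v$ and $z$.* The points $\pm v$, the points of $T$, and $z$ (if it exists) have degrees $0$, $1$ and $2$. So every weight other than $w_\pm$ is the midpoint of a pair in $T$, and has $k\in\{0,\pm1\}$. On the other hand, $|k(e_i)|<1$ for every $i$, by (f) and $h(v)=0$. Since $k(e_i)=v_i/d_i$, we conclude:
$$\text{if } i\in I \text{ and } v_i\ne0,\text{ then } z \text{ exists and } -e_i\in\{w_+,w_-\}.\tag{5.2}$$

Suppose that $v_i=0$ for all $i\in I$. Then $|k|<1$ on $\mathcal W$ by (W1), so $T=\emptyset$ and $z$ exists. The weights $w_\pm$ differ by $v$, so their entries in the positions $I$ agree. By (W1) these entries are not all zero, and the remaining entries are nonnegative. Thus $\langle w_+,w_-\rangle>0$, a contradiction.

So (5.2) applies to some $i$. Replacing $v$ by $-v$ if necessary, we have $w_-=-e_i$. By orthogonality the $i$-th entry of $w_+$ is zero, so $w_+$ has a negative entry in some position $j\in I\setminus\{i\}$. Then $v_j\ne0$, and (5.2) gives $w_+=-e_j$. Therefore
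$$v=e_i-e_j,\qquad z=-e_i-e_j.$$
The condition $|v|=1$ says $1/d_i+1/d_j=1$, so $d_i=d_j=2$. If $T=\emptyset$, we are in case (3).

*Step 3: finding $T$.* Otherwise we may assume by symmetry that $T_-\ne\emptyset$. For $x\in T_-$ we have $h(x+z)=3$, so $\langle x,z\rangle=1$ by (a). Together with $\langle x,v\rangle=-1$, this gives $x_i=-2$. The vertices of $\operatorname{conv}T_-$ are therefore weights of the form $e_l-2e_i$ with $l\neq i$. By (W2), $T_-=\{e_l-2e_i\}$ for a single $l$, and $d_l=1$. In the same way, $T_+$ has at most one point.

The active pair $\{e_l-2e_i,\,v\}$ has a midpoint of degree $\frac12$, so it is not isolated. By degrees, another pair with the same sum must contain $-v$. Its other point is $e_l-2e_i+2v=e_l-2e_j$. Hence $T_+=\{e_l-2e_j\}$.

The two points of $T$ have inner product $1$, so $\mathcal W=\{-e_i,-e_j\}\cup T$. This is case (5), and the theorem is proved. ∎

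## 6. The coefficients

Write $f=2e^{\mathbf d\cdot\mathbf q/2}\sum_{x\in X}g_xe^{x\cdot q/2}$. By (3.1), equation (1.1) becomes
$$\sum_{(x,y)\in X\times X}(1-\langle x,y\rangle)\,g_xg_y\,e^{(x+y)\cdot q/2}=E+S(q).$$
Where they occur, put $\alpha_i=A_{-e_i}>0$, $\beta_i=-A_{e_1-2e_i}>0$ and $\gamma_i=g_{e_1-2e_i}$. In the five cases, the equation is equivalent to the following systems.

**Case (1).** The system is $g_0^2=E$ if $X=\{0\}$, and $4g_vg_{-v}=E$ otherwise.

**Case (2).** The system is $g_0^2=E$, $2g_0g_{-2e_1}=\alpha_1$. A solution exists exactly when $E>0$, and it is unique up to sign.

**Case (3).** With $(i,j)=(1,2)$, $v=e_i-e_j$ and $z=-e_i-e_j$, the system is
$$4g_vg_{-v}=E,\qquad 2g_zg_{-v}=\alpha_i,\qquad 2g_zg_v=\alpha_j.\tag{6.1}$$
It reduces to $Eg_z^2=\alpha_i\alpha_j$. A solution exists exactly when $E>0$, and it is unique up to sign.

**Case (4).** The system is
$$4g_{e_1}g_{-e_1}=E,\qquad 4g_{-e_1}\gamma_i=\alpha_i,\qquad 4\gamma_i^2=d_i\beta_i\qquad(2\le i\le m).$$
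It reduces to $4g_{-e_1}^2=\alpha_i^2/(d_i\beta_i)$. A solution exists exactly when this ratio is independent of $i$, and it is unique up to sign.

**Case (5).** The system is (6.1) with $(i,j)=(2,3)$, together with
$$2\gamma_2^2=\beta_2,\qquad 2\gamma_3^2=\beta_3,\qquad g_v\gamma_2+g_{-v}\gamma_3=0.$$
Given (6.1), the last equation says $\alpha_3\gamma_2+\alpha_2\gamma_3=0$. A solution exists exactly when $E>0$ and $\alpha_2^2/\beta_2=\alpha_3^2/\beta_3$. It is unique up to independent sign changes of $(g_v,g_{-v},g_z)$ and of $(\gamma_2,\gamma_3)$. These are the superpotentials found in [W].
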